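\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\be}{\mathbf e}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Verts}{\mathcal V}
\newcommand{\PPAD}{\mathrm{PPAD}}
\newcommand{\SF}{\textsc{Second Framework}}
\newcommand{\PC}{\textsc{Pure-Circuit}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Finding and Reaching Equivalent Generic Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

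\begin{abstract}
Gortler, Healy and Thurston proved by a degree argument that if a graph is
not generically globally rigid in $\EE^d$, then each of its generic frameworks
has a second, incongruent framework with the same edge lengths. Whether the
second framework exists can be decided in randomized polynomial time. How hard
is it to find? We show that for every $d\ge2$ this problem is $\PPAD$-hard,
and that it is $\PPAD$-complete for networks with $d+1$ anchors. Producing the
second framework is thus as hard as computing a Brouwer fixed point or a Nash
equilibrium.

Genericity does not help. The hard graphs are minimally rigid, the hard
frameworks fill balls of inverse polynomial radius, and only inverse
polynomial accuracy is demanded of the answer.

We also settle the question left open in that work: how many extra dimensions
are needed to flex a generic framework to each of its equivalent frameworks?
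The answer is $d$, and every number from $1$ to $d$ occurs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we study the alternative frameworks whose existence is
guaranteed when generic global rigidity fails. The theorem of Gortler, Healy
and Thurston~\cite{GHT} shows that the frameworks with given generic edge
lengths come in an even number, and so there is always a second one. It gives
no efficient way to find it. We prove that there is none, unless every problem
in $\PPAD$ can be solved efficiently. The same authors showed that some second
framework can be reached by a motion that uses one extra dimension, and asked
how many are needed to reach all of them. We answer this question in every
dimension.

Both problems arise when a molecule or a sensor network is reconstructed from
distances \cite{Hen95,Aspnes}. Suppose that we have found a configuration that
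fits the data, and that the graph fails the test for global rigidity. We then
know that our configuration has a competitor, and would like to see it.
Deciding whether a competitor exists is NP-hard for arbitrary frameworks and
easy for generic ones. One might hope that genericity also makes the
competitor easy to construct. Our results show that it does not.

\subsection{Definitions and results}

\begin{definition}
Let $\Gamma$ be a graph with vertex set $\Verts$, with $v\ge d+2$ vertices and
$e$ edges. A \emph{framework} of $\Gamma$ in $\EE^d$ is a map
$\rho:\Verts\to\EE^d$. For two such maps, let
$\langle\rho,\sigma\rangle\in\RR^e$ have the entry
$(\rho(u)-\rho(w))\cdot(\sigma(u)-\sigma(w))$ at the edge $uw$. Then
$\ell(\rho)=\langle\rho,\rho\rangle$ lists the squared edge lengths. Put
\[
\Delta(\rho,\sigma)=\max_{u,w\in\Verts}
\bigl\lvert\,\abs{\sigma(u)-\sigma(w)}^2-\abs{\rho(u)-\rho(w)}^2\bigr\rvert .
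\]
The frameworks are \emph{equivalent} if $\ell(\rho)=\ell(\sigma)$, and
\emph{congruent} if $\Delta(\rho,\sigma)=0$. We call $\rho$ \emph{globally
rigid} if all equivalent frameworks in $\EE^d$ are congruent to it, and
\emph{generic} if its coordinates are algebraically independent over
$\mathbb Q$.
\end{definition}

We write $\abs{\,\cdot\,}$ for the Euclidean norm on $\EE^d$, and
$\norm{\,\cdot\,}$ for the largest absolute value of a coordinate of a
framework or vector. The standard basis of $\EE^d$ is $\be_1,\dots,\be_d$.

\begin{definition}
A framework $\rho$ is \emph{infinitesimally rigid} if the linear map
$\pi\mapsto\langle\rho,\pi\rangle$ has rank $vd-\binom{d+1}2$. A graph is
\emph{minimally rigid} if it has such a framework and $e=vd-\binom{d+1}2$.
We say that $\rho$ can be \emph{flexed to $\sigma$ in $\EE^D$} if a continuous
path of equivalent frameworks in $\EE^D$ joins $\rho$ to a framework congruent
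to $\sigma$.
\end{definition}

\begin{theorem}[Connelly~\cite{Con05}; Gortler, Healy and
Thurston~\cite{GHT}]\label{thm:GHT}
Either all generic frameworks of $\Gamma$ in $\EE^d$ are globally rigid or
none is, and a randomized polynomial-time algorithm decides which. In the
second case, each generic framework can be flexed in $\EE^{d+1}$ to some
incongruent framework in $\EE^d$.
\end{theorem}

To state the search problem, we record the linear algebra that forces a second
framework to exist.

\begin{definition}\label{def:certificate}
A \emph{certificate} for $\rho$ is a linear space $K\subset\RR^{\Verts}$ of
dimension $k\ge d+2$, containing the constants and the $d$ coordinates of
$\rho$, such that the span $L$ of $\{\ell(x)\mid x\in K\}$ has dimension at
most $kd-\binom{d+1}2$.
\end{definition}

For a minimally rigid graph, $K=\RR^\Verts$ is a certificate for every
framework. More generally, suppose that the generic frameworks of $\Gamma$ are
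infinitesimally rigid but not globally rigid. Then the kernel of a generic
stress matrix of a generic framework is a certificate
\cite[Sections 2.3 and 2.4]{GHT}. As this is a matter of ranks, for almost
every $\rho$ a certificate is obtained by choosing a stress at random.

\begin{definition}
A framework is \emph{anchored} if it has $d+1$ marked vertices
$\alpha_0,\dots,\alpha_d$ that are pairwise adjacent and affinely independent.
The input to \SF{} is an anchored rational framework $\rho$ in $\EE^d$, a
rational basis of a certificate, and a rational $\eta>0$. The output is a
rational framework $\sigma$ in $\EE^d$ with
\begin{equation}\label{eq:output}
\norm{\ell(\sigma)-\ell(\rho)}<\eta\,\Delta(\rho,\sigma).
\end{equation}
\end{definition}

A tolerance is necessary, since the exact solutions are usually irrational.
Condition~\eqref{eq:output} asks only that some distance change much more than
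any edge does. It excludes congruent frameworks, and it admits every good
approximation to an incongruent equivalent framework.

A solution always exists and is easy to check, so the problem is not NP-hard
unless $\mathrm{NP}=\mathrm{coNP}$~\cite{MP}. The relevant class is
$\PPAD$~\cite{Pap}, whose complete problems include finding approximate
Brouwer fixed points and Nash equilibria \cite{Pap,DGP,CDT}. Our main result
is the following.

\begin{theorem}\label{thm:main}
For every fixed $d\ge2$, \SF{} is $\PPAD$-complete. It remains so for
minimally rigid graphs.
\end{theorem}

The hardness does not rest on special positions or on high precision. We prove
it in the following form. The $\PPAD$-complete problem \PC{} is recalled in
Section~\ref{sec:circuit}.

\begin{theorem}\label{thm:robust}
Fix $d\ge2$. From an instance of \PC{} one can compute in polynomial time a
minimally rigid graph $\Gamma$, an anchored rational framework $\rho^*$ with
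$\norm{\rho^*}\le1$, and a rational $\delta\ge v^{-C}$, where $C$ depends only
on $d$, with the following properties. Every $\rho$ with
$\norm{\rho-\rho^*}\le\delta$ is infinitesimally rigid. If $\sigma$ satisfies
\eqref{eq:output} for such a $\rho$ with $\eta=\delta$, then
$\Delta(\rho,\sigma)\ge\delta$, and a solution of the instance can be read off
from $\sigma$ in polynomial time.
\end{theorem}

In particular the problem is hard for all the generic frameworks in this ball.
It stays hard after a random perturbation.

\begin{corollary}
Fix $d\ge2$. Suppose that an algorithm solves \SF{} for minimally rigid graphs,
with probability at least $1/2$ and in time polynomial in the input size,
$1/\delta$ and $1/\eta$, when each coordinate of the input framework is
perturbed by independent uniform noise from $[-\delta,\delta]$. Then every
problem in $\PPAD$ has a randomized polynomial-time algorithm.
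\end{corollary}

\begin{proof}
Run the algorithm on the framework $\rho^*$ of Theorem~\ref{thm:robust} with
$\eta=\delta$, generating the digits of the noise as they are read.
\end{proof}

The hardness applies all the more when anchors are not required. Our proof of
membership in $\PPAD$ does use them, and we do not determine the exact class of
the problem without anchors. (See Remark~\ref{rem:anchors}.)

We turn to flexes. Any two equivalent frameworks in $\EE^d$ can be flexed to
each other in $\EE^{2d}$~\cite{BezC}. In view of Theorem~\ref{thm:GHT}, it was
asked in \cite[Section 6]{GHT} how many extra dimensions are needed to reach
all frameworks equivalent to a generic one.

\begin{theorem}\label{thm:flex}
Let $d\ge2$ and $1\le a\le d$. There is a minimally rigid graph and a
non-empty open set $U$ of its frameworks in $\EE^d$ such that each $\rho\in U$
is infinitesimally rigid and has an equivalent framework in $\EE^d$ to which it
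can be flexed in $\EE^{d+a}$ but not in $\EE^{d+a-1}$.
\end{theorem}

Since $U$ contains generic frameworks, the answer is $d$.

\subsection{Relationship to previous work}

Saxe~\cite{Saxe} showed that it is NP-hard to decide whether a given framework
is globally rigid, and Abel et al.~\cite{Abel} showed that in the plane this is
complete for the universal theory of the reals. Aspnes et al.~\cite{Aspnes}
proved hardness of localization for globally rigid graphs. These reductions use
specially chosen lengths. For generic frameworks the decision problem is
settled by Theorem~\ref{thm:GHT}, and in the plane combinatorially by Jackson
and Jord\'an~\cite{JJ}.

Hendrickson~\cite{Hen92} produced a second framework by deleting an edge and
moving the resulting mechanism until the missing length returns. The degree
argument of~\cite{GHT} extends this to all graphs that are not generically
globally rigid. Both ideas remain in use. Jord\'an and Tanigawa~\cite{JT}
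construct equivalent frameworks by flexing, and Dewar, Nixon and
Smith~\cite{DNS} compare the parity of the real count with that of the complex
count. We know of no earlier result on the complexity of carrying out either
argument.

Linkages that simulate polynomial equations go back to Kempe; see Kapovich and
Millson~\cite{KM}. Such linkages are overbraced in special position, or have
several configurations for each solution of the equations. Neither is
acceptable here. Our way of ruling out unwanted configurations is the
observation that a nearly taut cable cannot stray far, which is the simplest
case of Connelly's energy method~\cite{Con82}. On the complexity side we use
the theorem of Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM}.
Deducing hardness under random perturbation from hardness at inverse polynomial
accuracy is an idea of Chen, Deng and Teng~\cite{CDT}.

Belk and Connelly~\cite{BelkC} found a non-generic framework, a simplex with
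flaps, for which dimension $2d$ is necessary. Theorem~\ref{thm:flex} starts
from a variant of their example. The new step is to transfer its behavior to
an open set of minimally rigid frameworks.

\subsection{Structure of the paper}

In Section~\ref{sec:proof} we prove Theorem~\ref{thm:robust}, and with it the
hardness in Theorem~\ref{thm:main}. Section~\ref{sec:examples} illustrates the
construction. In Section~\ref{sec:fixed} we prove membership in $\PPAD$ by
exhibiting a second framework as a fixed point. Theorem~\ref{thm:flex} is
proved in Section~\ref{sec:flexes}, which can be read independently.

\section{Proof of hardness}\label{sec:proof}

We must build a framework \emph{all} of whose alternatives encode solutions.
The obstacle is the parity theorem itself. A gadget with as many bars as
degrees of freedom has a second position, and if that position is compatible
with the rest of the framework, then the search problem is trivial.

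We proceed in two steps. First we write down $r$ quadratic equations in $r$
unknowns that have the obvious solution $0$, and whose other solutions all
solve a given circuit. We arrange for every equation to define an ellipsoid.
Then we realize each equation by a nearly straight path of bars between two
anchors. The slack in the path is, to leading order, a positive definite
quadratic form in the sideways displacements of its vertices. Further bars tie
together the vertices that represent the same unknown. Every vertex other than
the anchors lies on one of these paths, so none can move far, and the leading
order accounts for all equivalent frameworks.

\subsection{The circuit}\label{sec:circuit}

\begin{definition}
An instance of \PC{} consists of nodes and gates, with each node the output of
exactly one gate. Cycles are allowed. A \textsc{nor} gate has two inputs and
one output, and a \textsc{purify} gate has one input and two outputs. A
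solution gives each node a value $0$, $1$ or $\bot$ so that
\begin{enumerate}
\item a \textsc{nor} gate outputs $1$ if both inputs are $0$, and outputs $0$
if some input is $1$;
\item at least one output of a \textsc{purify} gate is not $\bot$, and if the
input is not $\bot$, then both outputs equal the input.
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{DFHM}]
Finding a solution of \PC{} is $\PPAD$-complete.
\end{theorem}

Let $s(y)=2y/(1+y^2)$. This function is odd and $2$-Lipschitz, takes values in
$[-1,1]$, and satisfies $s(\tanh z)=\tanh 2z$. Its fourth iterate $g$ therefore
has $g(y)\ge\tanh2>0.9$ for $1/8\le y<1$.

Give each node $w$ a real variable $x_w$ and an affine function $A_w(x)$, as
follows. For a \textsc{nor} gate with inputs $w',w''$ and output $w$, let
$A_w=-(x_{w'}+x_{w''}+1)/4$. For a \textsc{purify} gate with input $w$ and
outputs $w',w''$, let $A_{w'}=(2x_w+1)/4$ and $A_{w''}=(2x_w-1)/4$. To
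\emph{round} $x$, assign $1$ to $w$ if $x_w\ge3/4$, assign $0$ if
$x_w\le-3/4$, and assign $\bot$ otherwise.

\begin{lemma}\label{lem:round}
If $\abs{x_w-g(A_w(x))}\le1/10$ for all $w$, then rounding $x$ gives a
solution.
\end{lemma}

\begin{proof}
We have $\norm x\le1.1$, so $\abs{A_w(x)}\le0.8$. Hence $w$ is rounded to $1$
if $A_w\ge1/8$, and to $0$ if $A_w\le-1/8$. At a \textsc{nor} gate, two inputs
$0$ give $A_w\ge1/8$, and one input $1$ gives $A_w\le-0.65/4<-1/8$. At a
\textsc{purify} gate, $A_{w'}\ge1/4$ if $x_w\ge0$, and $A_{w''}\le-1/4$ if
$x_w\le0$. Both are at least $1/8$ if $x_w\ge3/4$, and both are at most $-1/8$
if $x_w\le-3/4$.
\end{proof}

\subsection{The equations}

For $X=(X_1,\dots,X_r)$ we always put $X_0=0$.

\begin{definition}
An \emph{$M$-positive system}, with $2\le r\le M$, is a list of rational
polynomials
\[
h_j(X)=\sum_{0\le i<k\le r}W^j_{ik}(X_i-X_k)^2+\sum_{k=1}^rB^j_kX_k,
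\qquad j=1,\dots,r,
\]
with $1/M\le W^j_{ik}\le M$ and $\abs{B^j_k}\le M$. We set
$W^j_{ki}=W^j_{ik}$.
\end{definition}

\begin{proposition}\label{prop:system}
From an instance of \PC{} one can compute in polynomial time an $M$-positive
system, with $M$ polynomially bounded and with the variables $x_w$ among its
unknowns, that has the following property. If
$\max_j\abs{h_j(X)}\le\tau\le M^{-2}$, then either
\begin{enumerate}
\item $\norm X\le M^2\tau$, or
\item $X_1\ge1/2$ and rounding $x$ gives a solution of the instance.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an unknown $t$, and for each node $w$ the unknowns
$x_w,y_{w,0},\dots,y_{w,4},b_{w,0},\dots,b_{w,3}$. Let $r$ be their total
number. Consider the $r-1$ equations
\begin{equation}\label{eq:gates}
y_{w,0}=A_w(x),\qquad b_{w,i}=y_{w,i}^2,\qquad
(1+b_{w,i})\,y_{w,i+1}=2y_{w,i},\qquad x_w=t\,y_{w,4},
\end{equation}
where $0\le i\le3$. They have exactly one solution with $t=0$. It has $x=0$,
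and its coordinates come from a fixed finite list of rationals. Let $X$ be the
vector of unknowns minus this solution, ordered so that $X_1=t$. Let
$f_2,\dots,f_r$ be the differences of the two sides in \eqref{eq:gates}, as
polynomials in $X$, and let
\[
f_1(X)=t(t-1)+\mu\sum_{0\le i<k\le r}(X_i-X_k)^2,\qquad \mu=c/r^2 .
\]
Here $c>0$ is a small rational constant. Below, $C$ stands for various absolute
constants that do not depend on $c$.

Suppose that all $\abs{f_j(X)}\le\tau'$, where $\tau'$ is below a small
absolute constant. From $f_1$ we get $-\tau'\le t\le1+\tau'$. The two middle
equations of \eqref{eq:gates} give
\[
y_{w,i+1}-s(y_{w,i})=\frac{e_1-s(y_{w,i})\,e_2}{1+y_{w,i}^2+e_2}
\qquad\text{with }\abs{e_1},\abs{e_2}\le\tau',
\]
and the right side is at most $4\tau'$ in absolute value, whatever $y_{w,i}$
may be. Thus $\abs{y_{w,4}-g(A_w(x))}\le C\tau'$. It follows that
$\abs{x_w}\le2$, and then that $\norm X\le C$. Returning to $f_1$, we have
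\begin{equation}\label{eq:t}
\abs{t(t-1)}\le\tau'+Cc\norm X^2 .
\end{equation}
For $c$ small, $t$ is therefore within $1/100$ of $0$ or of $1$.

If $t$ is near $1$, then Lemma~\ref{lem:round} applies. If $t$ is near $0$,
then $\abs{x_w}\le2\abs t+\tau'$, and following \eqref{eq:gates} from
$y_{w,0}$ onward gives $\norm X\le C(\abs t+\tau')$. For $c$ small,
\eqref{eq:t} now gives $\abs t/2\le\tau'+(\abs t+\tau')/4$. So
$\abs t\le5\tau'$ and $\norm X\le C\tau'$.

Finally put $h_1=f_1$ and $h_j=f_1+\frac\mu2f_j$ for $j\ge2$. The quadratic
part of such an $f_j$ is zero or plus or minus a monomial, and
\[
X_i^2=(X_i-X_0)^2,\qquad 2X_iX_k=(X_i-X_0)^2+(X_k-X_0)^2-(X_i-X_k)^2 .
\]
Hence $\mu/2\le W^j_{ik}\le2$, and the $B^j_k$ are bounded by a constant. If
all $\abs{h_j}\le\tau$, then all $\abs{f_j}\le4\tau/\mu$. It suffices to take
for $M$ a large constant multiple of $r^2$.
\end{proof}

\subsection{The framework}\label{sec:framework}

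Fix an $M$-positive system. For the rest of Section~\ref{sec:proof}, $O(z)$
denotes a quantity of size at most $M^Cz$, with $C$ depending only on $d$. We
take $\eps=M^{-\kappa}$, where $\kappa$ is a large integer depending only on
$d$. Thus $O(\eps^\beta)\le\eps^{\beta'}$ for each of the finitely many pairs
$\beta>\beta'$ that we use.

Choose a closed walk $0=c_0,c_1,\dots,c_m=0$ in the complete graph on
$\{0,\dots,r\}$ that uses every edge exactly once in each direction. We call
$0,\dots,r$ the \emph{colors}.

\begin{definition}
The graph $\Gamma$ has a clique of anchors $\alpha_0,\dots,\alpha_d$, and the
following further vertices and edges.
\begin{enumerate}
\item For each $j=1,\dots,r$ there is a path $\alpha_0,u_0,u_1,\dots,u_m$,
the $j$-th \emph{string}. The vertices $u_0,\dots,u_{m-1}$ are new and are
called \emph{free}. The vertex $u_i$ has color $c(u_i)=c_i$. For $j=1$ we let
$u_m=\alpha_2$ and say that the $u_i$ lie \emph{on axis $2$}. For $j\ge2$ we
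let $u_m=\alpha_1$ and say that they lie \emph{on axis $1$}.
\item For each color $k\ge1$, the vertices of color $k$ are joined by a
spanning tree, each edge of which has one end on each axis. Each free vertex of
color $0$ is joined to $\alpha_2$ if it lies on axis $1$, and to $\alpha_1$ if
it lies on axis $2$. These edges are the \emph{links}.
\item Every free vertex is joined to $\alpha_3,\dots,\alpha_d$.
\end{enumerate}
\end{definition}

If there are $F$ free vertices, these three items contribute $F+r$, $F-r$ and
$(d-2)F$ edges. With the clique, this makes $e=vd-\binom{d+1}2$.

We now choose where the vertices lie along the axes. On the $j$-th string put
$\omega_i=\frac12W^j_{c_ic_{i+1}}$, and define $\lambda_i=\lambda(u_i)$ by
\[
\lambda_m=1,\qquad \frac1{\lambda_i}=\frac1{\lambda_{i+1}}+\frac1{\omega_i}.
\]
Put $\lambda(\alpha_0)=0$. The values of $\lambda$ increase along each string,
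and the reciprocal of each increment is $O(1)$.

Let $\theta$ be a real function on the vertices that vanishes on the anchors.
It will record angles of rotation about $\alpha_0$. For the $j$-th string write
$\theta_i=\theta(u_i)$ and
\[
Q_j(\theta)=\sum_{i=0}^{m-1}\omega_i(\theta_{i+1}-\theta_i)^2 .
\]

\begin{lemma}\label{lem:energy}
Summing over the edges $uu'$ of the $j$-th string, directed away from
$\alpha_0$, we have
\[
Q_j(\theta)=\sum_{uu'}
\frac{\bigl(\lambda(u')\theta(u')-\lambda(u)\theta(u)\bigr)^2}
{\lambda(u')-\lambda(u)} .
\]
Moreover, we can compute a rational $\theta^*=O(1)$, vanishing on the anchors,
such that
\begin{equation}\label{eq:h}
Q_j(\theta^*+X_c)-Q_j(\theta^*)=h_j(X)\qquad\text{for all $j$ and $X$},
\end{equation}
where $X_c$ is the function $u\mapsto X_{c(u)}$.
\end{lemma}

\begin{proof}
The first edge contributes $\lambda_0\theta_0^2$. Since
$\omega_i=\lambda_i\lambda_{i+1}/(\lambda_{i+1}-\lambda_i)$, the edge
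$u_iu_{i+1}$ contributes
\[
\omega_i(\theta_{i+1}-\theta_i)^2+\lambda_{i+1}\theta_{i+1}^2-\lambda_i\theta_i^2 .
\]
The extra terms telescope, and $\theta_m=0$.

The walk uses each pair of colors twice, so the quadratic parts in \eqref{eq:h}
agree for any $\theta^*$. The linear part of the left side is
$2\sum_i\omega_i(\theta^*_{i+1}-\theta^*_i)(X_{c_{i+1}}-X_{c_i})$. For each
$k\ge1$, exactly one step of the walk goes from $0$ to $k$. At that step put
$\theta^*_{i+1}-\theta^*_i=B^j_k/(2\omega_i)$, and at all other steps put
$\theta^*_{i+1}=\theta^*_i$. Together with $\theta^*_m=0$, this defines
$\theta^*$ on the string. Different strings share no free vertex.
\end{proof}

\begin{definition}
Let $\rho_\theta$ be the framework with $\rho_\theta(\alpha_0)=0$,
$\rho_\theta(\alpha_k)=\be_k$, and
\[
\rho_\theta(u)=
\begin{cases}
\lambda(u)\,(\be_1+\eps\theta(u)\,\be_2)&\text{if $u$ is on axis $1$},\\
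\lambda(u)\,(\be_2-\eps\theta(u)\,\be_1)&\text{if $u$ is on axis $2$}.
\end{cases}
\]
We set $\rho^*=\rho_{\theta^*}$.
\end{definition}

\subsection{The estimate}

We read the unknowns from a framework $\sigma$ using only its distances. For
each color $k\ge1$ fix a vertex $u$ of that color on axis $1$, and put
\begin{equation}\label{eq:read}
X_k(\sigma)=\frac{D_u(\sigma)-D_u(\rho^*)}{2\eps\lambda(u)},\qquad
D_u(\sigma)=\abs{\sigma(u)-\sigma(\alpha_0)}^2-\abs{\sigma(u)-\sigma(\alpha_2)}^2 .
\end{equation}

Let $N$ be the linear space of maps $\sigma:\Verts\to\EE^d$ with
$\sigma(\alpha_0)=0$ and $\sigma(\alpha_k)$ in the span of
$\be_1,\dots,\be_k$. It has dimension $vd-\binom{d+1}2$. Call $\sigma\in N$
\emph{normalized} if the $k$-th coordinate of $\sigma(\alpha_k)$ is positive
for $k=1,\dots,d$. Every anchored framework is congruent to a normalized one.

\begin{proposition}\label{prop:estimate}
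If $\sigma$ is normalized and $\norm{\ell(\sigma)-\ell(\rho^*)}\le\eps^3$,
then $X=X(\sigma)$ satisfies
\[
h_j(X)=O(\eps)\quad\text{for all $j$},\qquad
\norm{\sigma-\rho^*}=O(\eps\norm X+\eps^2).
\]
\end{proposition}

\begin{proof}
The Gram matrix of $\sigma(\alpha_1),\dots,\sigma(\alpha_d)$ is within
$O(\eps^3)$ of the identity. The Cholesky factor is a smooth function near the
identity, so the anchors are within $O(\eps^3)$ of their positions in $\rho^*$.
As $\Gamma$ is connected, $\norm\sigma=O(1)$. Move the anchors exactly to their
positions in $\rho^*$. This changes $\ell(\sigma)$ by $O(\eps^3)$ and
$X(\sigma)$ by $O(\eps^2)$, which does no harm.

Consider a string on axis $1$, say the $j$-th. For one of its edges, let
$\gamma$ be the increment of $\lambda$ and $\zeta$ the increment of
$\lambda\theta^*$. The length of this edge in $\sigma$ is within $O(\eps^3)$ of
its length in $\rho^*$, so it is
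\[
l=\gamma+\frac{\eps^2\zeta^2}{2\gamma}+O(\eps^3).
\]
Write its edge vector in $\sigma$ as $\xi\be_1+n$ with $n\perp\be_1$. The
string runs from $0$ to $\be_1$, so $\sum\xi=\sum\gamma=1$. By
Lemma~\ref{lem:energy},
\begin{equation}\label{eq:slack}
\sum(l-\xi)=\tfrac12\eps^2Q_j(\theta^*)+O(\eps^3).
\end{equation}
Every term on the left is non-negative, so every term is $O(\eps^2)$.
Therefore $\xi=\gamma+O(\eps^2)$ and $\abs n^2=(l-\xi)(l+\xi)=O(\eps^2)$, and
hence
\begin{equation}\label{eq:term}
l-\xi=\frac{\abs n^2}{2\gamma}+O(\eps^4).
\end{equation}

It follows that a free vertex $u$ of this string has first coordinate
$\lambda(u)+O(\eps^2)$ and other coordinates $O(\eps)$. In particular
$\abs{\sigma(u)}^2=\lambda(u)^2+O(\eps^2)$. For $k\ge3$, the edge $u\alpha_k$
has squared length $\lambda(u)^2+1+O(\eps^2)$, and so the $k$-th coordinate of
$\sigma(u)$ is $O(\eps^2)$. Define $\theta(u)=O(1)$ by writing the second
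coordinate of $\sigma(u)$ as $\eps\lambda(u)\theta(u)$. Treat the string on
axis $2$ in the same way, writing the first coordinate as
$-\eps\lambda(u)\theta(u)$. We have shown that
\begin{equation}\label{eq:close}
\sigma=\rho_\theta+O(\eps^2).
\end{equation}
Substituting \eqref{eq:term} into \eqref{eq:slack} and using
Lemma~\ref{lem:energy} again gives
\begin{equation}\label{eq:Q}
Q_j(\theta)=Q_j(\theta^*)+O(\eps)\qquad\text{for all $j$}.
\end{equation}

By \eqref{eq:close}, a link from $u$ on axis $1$ to $u'$ on axis $2$ has
squared length
\[
\lambda(u)^2+\lambda(u')^2
-2\eps\lambda(u)\lambda(u')\bigl(\theta(u)-\theta(u')\bigr)+O(\eps^2).
\]
The same formula holds in $\rho^*$ with $\theta^*$ in place of $\theta$. Thus
$\theta-\theta^*$ changes by $O(\eps)$ across each link. It vanishes on the
anchors, and by \eqref{eq:read} it equals $X_k$ at the chosen vertex of color
$k$. Hence $\theta=\theta^*+X_c+O(\eps)$. The first assertion now follows from
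\eqref{eq:Q} and \eqref{eq:h}, and the second from \eqref{eq:close}.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Apply the construction to the system of Proposition~\ref{prop:system}, and put
$\delta=\eps^4$. All the data are computable in polynomial time, and
$\norm{\rho^*}\le1$. Since $v\ge r$ and $M$ is a constant multiple of $r^2$, we
have $\delta\ge v^{-C}$.

By Propositions~\ref{prop:system} and~\ref{prop:estimate}, a normalized
$\sigma$ with $\norm{\ell(\sigma)-\ell(\rho^*)}\le\eps^3$ is of one of two
kinds. Either it is \emph{near}, meaning that
$\norm{\sigma-\rho^*}=O(\eps^2)$, or it is \emph{far}, meaning that
$X_1(\sigma)\ge1/2$ and $X(\sigma)$ rounds to a solution of the instance. By
\eqref{eq:read}, a far framework has $\eps=O(\Delta(\rho^*,\sigma))$.

The gap between the two kinds implies infinitesimal rigidity. Let $\pi\in N$
with $\norm\pi=1$. The framework $\rho^*+\eps^{5/3}\pi$ is normalized, and is
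neither near nor far. Therefore
\[
\eps^3<\norm{\ell(\rho^*+\eps^{5/3}\pi)-\ell(\rho^*)}
=\norm{2\eps^{5/3}\langle\rho^*,\pi\rangle+\eps^{10/3}\ell(\pi)},
\]
which gives $\norm{\langle\rho^*,\pi\rangle}\ge\eps^{4/3}/3$. Consequently, for
any $\rho$ and $\sigma$ within $O(\eps^2)$ of $\rho^*$,
\begin{equation}\label{eq:injective}
\norm{\langle\rho+\sigma,\pi\rangle}\ge\tfrac12\eps^{4/3}\norm\pi
\qquad\text{for all }\pi\in N .
\end{equation}
Taking $\sigma=\rho$ shows that every such $\rho$ is infinitesimally rigid. By
our count of the edges, $\Gamma$ is minimally rigid.

Now let $\norm{\rho-\rho^*}\le\delta$, and let $\sigma$ satisfy
\eqref{eq:output} with $\eta=\delta$. Since $\Gamma$ is connected, every
squared distance in $\sigma$ is at most
\[
v^2\norm{\ell(\sigma)}\le O(1)+v^2\delta\,\Delta(\rho,\sigma).
\]
So $\Delta(\rho,\sigma)=O(1)$, and
$\norm{\ell(\sigma)-\ell(\rho^*)}=O(\delta)\le\eps^3$. In particular the
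anchors of $\sigma$ are affinely independent. Replace $\rho$ and $\sigma$ by
congruent normalized frameworks. Then $\rho$ is still within $O(\delta)$ of
$\rho^*$. If $\sigma$ were near, \eqref{eq:injective} would give
\[
\norm{\ell(\sigma)-\ell(\rho)}=\norm{\langle\rho+\sigma,\sigma-\rho\rangle}
\ge\tfrac12\eps^{4/3}\norm{\sigma-\rho}\ge\delta\,\Delta(\rho,\sigma),
\]
because $\Delta(\rho,\sigma)=O(\norm{\sigma-\rho})$. This contradicts
\eqref{eq:output}. So $\sigma$ is far. Thus $\Delta(\rho,\sigma)\ge\delta$, and
we obtain a solution by rounding $X(\sigma)$. As \eqref{eq:read} uses only
distances, it can be evaluated on $\sigma$ as given.
\end{proof}

Taking $\rho=\rho^*$, $K=\RR^\Verts$ and $\eta=\delta$ proves the hardness in
Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

The following cases show what the construction has to avoid.

\subsection{Small separating sets}
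If removing at most $d$ vertices disconnects $\Gamma$, then a second generic
framework is obtained by reflecting one side in a hyperplane through those
vertices~\cite{Hen92}. For $d=1$ this is the only way for generic global
rigidity to fail, so the restriction $d\ge2$ in Theorem~\ref{thm:main} is
needed. It also shows that a hard graph cannot have even one vertex of
degree~$d$.

\subsection{One string}
In the plane, take a path $\alpha_0,u,\alpha_1$ with $u$ of color $1$ and no
links. Then $Q(\theta)=\omega\,\theta(u)^2$, and the left side of \eqref{eq:h}
is $\omega X_1(X_1+2\theta^*(u))$. The second root $X_1=-2\theta^*(u)$ is the
reflection of $u$ across the axis.

\subsection{Strings without offsets}
Suppose that $\theta^*=Y_c$ for some vector $Y$, so that all vertices of one
color are turned by the same angle. Since each $Q_j$ is even, $X=-2Y$ is then a
common root of all the left sides of \eqref{eq:h}, however complicated the
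forms $Q_j$ are. This root corresponds to all the strings snapping through
their axes at once. The differences between the values of $\theta^*$ within a
color are what remove this easy solution.

\section{The second framework as a fixed point}\label{sec:fixed}

We now prove that \SF{} lies in $\PPAD$. With anchors, the degree argument
of~\cite{GHT} can be replaced by the argument that deduces the
Perron--Frobenius theorem from Brouwer's theorem. We use the following result.

\begin{theorem}[Etessami and Yannakakis {\cite[Proposition 2.2]{EY}}]
\label{thm:EY}
Suppose that each instance of a problem specifies a non-empty rational polytope
$P$, by inequalities computable in polynomial time, and a map $T:P\to P$.
Suppose that $T$ takes rational points to rational points in polynomial time,
and has Lipschitz constant at most exponential in a polynomial of the instance
size. Then finding a rational $y\in P$ with $\norm{T(y)-y}\le\gamma$, for a
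given rational $\gamma>0$, is in $\PPAD$.
\end{theorem}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\rho$, $K$ and $\eta$ be an instance, and let $L$ be as in
Definition~\ref{def:certificate}. By polarization, $L$ contains
$\langle\pi,\pi'\rangle$ for all $\pi,\pi'\in K^d$, and a basis of $L$ can be
computed from one of $K$. Let $A_0\subset K^d$ consist of the maps that vanish
on the anchors. Let $L_0\subset L$ consist of the vectors that vanish on the
edges between anchors.

The space $K$ contains the affine functions of $\rho$, and these take arbitrary
values on the anchors. Therefore $\dim A_0=d(k-d-1)>0$. For the same reason,
$L$ projects onto the $\binom{d+1}2$ coordinates given by the edges between
anchors. Therefore
\[
\dim L_0\le kd-2\tbinom{d+1}2=\dim A_0 .
\]
Both $R(\pi)=\langle\rho,\pi\rangle$ and $\ell(\pi)$ map $A_0$ into $L_0$.

Let $\pi\in A_0$. On passing from $\rho$ to $\rho+\pi$, the difference of the
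squared distances from a vertex $u$ to $\alpha_0$ and to $\alpha_i$ changes by
$2\pi(u)\cdot(\rho(\alpha_i)-\rho(\alpha_0))$. The vectors
$\rho(\alpha_i)-\rho(\alpha_0)$ form a basis, so
\begin{equation}\label{eq:Delta}
\Delta(\rho,\rho+\pi)\ge b\norm\pi
\end{equation}
for a rational $b>0$ that we can compute in polynomial time.

If $R(\pi)=0$ for some non-zero $\pi\in A_0$, then
$\ell(\rho+\tau\pi)-\ell(\rho)=\tau^2\ell(\pi)$. By \eqref{eq:Delta},
$\rho+\tau\pi$ is a solution for a small $\tau>0$ that we can write down.

Otherwise $R:A_0\to L_0$ is a bijection. Let
\[
P=\Bigl\{\,y\in L_0\Bigm|y\ge0,\ \textstyle\sum_iy_i=1\,\Bigr\}.
\]
If $\pi\ne0$, then $R(\pi)\ne0$, and so $\ell(\pi)\ne0$. A multiple of
$\ell(\pi)$ then lies in $P$, so $P$ is non-empty. For $y\in P$ let
$\pi_y=R^{-1}(y)$, let $\nu(y)$ be the sum of the entries of $\ell(\pi_y)$, and
put
\[
T(y)=\ell(\pi_y)/\nu(y).
\]
The entries of $\langle\rho,\pi_y\rangle$ sum to $1$. By the Cauchy--Schwarz
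inequality, $1/\nu(y)$ is at most the sum of the entries of $\ell(\rho)$. Thus
$T$ maps $P$ to itself and satisfies the hypotheses of Theorem~\ref{thm:EY}.
Also $\norm{\pi_y}\ge b'$ on $P$, for another efficiently computable $b'>0$.

For $y\in P$ put $\sigma=\rho-2\pi_y/\nu(y)$. Then
\[
\ell(\sigma)-\ell(\rho)
=-\frac4{\nu(y)}\,y+\frac4{\nu(y)^2}\,\ell(\pi_y)
=\frac4{\nu(y)}\bigl(T(y)-y\bigr),
\]
while $\Delta(\rho,\sigma)\ge2bb'/\nu(y)$ by \eqref{eq:Delta}. So $\sigma$
satisfies \eqref{eq:output} as soon as $\norm{T(y)-y}\le\eta bb'/4$.
\end{proof}

An exact fixed point of $T$ gives an exactly equivalent framework that is not
congruent to~$\rho$.

\begin{remark}\label{rem:anchors}
The anchors serve to remove the mirror image of $\rho$ from the search space.
If only $d$ vertices are held fixed, then the mirror image solves the same
equations, and the fixed point may be just that. The argument of~\cite{GHT}
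covers this case with a mod-two degree on a space that need not be orientable.
This suggests that the problem without anchors is complete for the larger class
$\mathrm{PPA}$ of~\cite{Pap}. We leave that question open.
\end{remark}

\section{Higher-dimensional flexes}\label{sec:flexes}

Fix $d\ge2$ and $1\le a\le d$, and regard $\EE^a$ as the span of
$\be_1,\dots,\be_a$. We first give a special pair of frameworks that needs $a$
extra dimensions. Then we enlarge it to a minimally rigid pair, in such a way
that both the lower and the upper bound survive perturbation.

\begin{definition}
The graph $\Gamma_0$ and its framework $\rho_0$ consist of a clique
$\alpha_0,\dots,\alpha_d$ placed at $0,\be_1,\dots,\be_d$, together with $a$
\emph{flaps}. The $i$-th flap has a vertex $[i,y]$, placed at $y$, for each of
the points
\[
y=\be_i,\qquad y=\be_i+\be_j\quad(i<j\le a),\qquad y=\be_i-\be_j\quad(1\le j<i).
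\]
Each of these vertices is joined to the $d$ anchors other than $\alpha_i$, and
$[i,\be_i]$ is joined to the other vertices of its flap. For $i<j$ we join
$[i,\be_i]$ to $[j,\be_j]$, and $[i,\be_i+\be_j]$ to $[j,\be_j-\be_i]$.
\end{definition}

\begin{lemma}\label{lem:flaps}
Up to congruence, the frameworks in $\EE^d\times\EE^b$ equivalent to $\rho_0$
are those that fix the anchors and place $[i,y]$ at $y-\be_i+c\,\be_i+w_i$,
where $-1\le c\le1$ and $w_1,\dots,w_a\in\EE^b$ are pairwise orthogonal vectors
of squared length $1-c^2$.
\end{lemma}

\begin{proof}
We may fix the anchors. The edges from $[i,y]$ to the anchors say that this
vertex lies at $y-\be_i+n$, for a unit vector $n$ orthogonal to all $\be_j$
with $j\ne i$. The edges inside the flap say that $n$ is the same for all its
vertices, say $n_i=c_i\be_i+w_i$. The two edges between flaps $i<j$ have
squared lengths
\[
\abs{n_i-n_j}^2=2-2w_i\cdot w_j,\qquad
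\abs{\be_i+\be_j+n_i-n_j}^2=4+2(c_i-c_j)-2w_i\cdot w_j .
\]
These equal their values $2$ and $4$ in $\rho_0$ exactly when $w_i\cdot w_j=0$
and $c_i=c_j$.
\end{proof}

The value $c=1$ gives $\rho_0$. Let $\sigma_0$ be the framework with $c=-1$.
Then $\rho_0-\sigma_0$ takes values in $\EE^a$, and no edge has length zero.
Write $\phi$ for the squared distance from $[1,\be_1]$ to $\alpha_1$, which is
$2-2c$. If $b<a$, then Lemma~\ref{lem:flaps} forces $c=\pm1$, and so
$\phi\in\{0,4\}$.

\begin{lemma}\label{lem:enlarge}
For every $\delta>0$ there is a minimally rigid graph $\Gamma$ whose vertices
include those of $\Gamma_0$, with equivalent infinitesimally rigid frameworks
$\rho$ and $\sigma$ in $\EE^d$ that extend $\rho_0$ and $\sigma_0$, such that
\begin{enumerate}
\item $\rho-\sigma$ takes values in $\EE^a$, and
\item for each edge $uw$ of $\Gamma_0$ there is a path $u,x,w$ in $\Gamma$ with
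$\abs{\rho(x)-\rho(u)}=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with a new $d$-simplex, placed identically in $\rho$ and $\sigma$. We add
vertices one at a time. Each is joined to $d$ earlier vertices, by edges that
have the same lengths in $\rho$ and $\sigma$ and are linearly independent in
each. This preserves equivalence, infinitesimal rigidity and the count
$e=vd-\binom{d+1}2$.

A \emph{post} is a vertex with the same position in $\rho$ and $\sigma$, joined
to $d$ vertices of the simplex. We can add a post at any point, since every
point lies off the hyperplane of some facet.

Suppose that we wish to add a vertex $x$ at given positions $\rho(x)$ and
$\sigma(x)$, and have already chosen at most $d$ edges for it that meet our
requirements. Let $H$ be the set of points equidistant from $\rho(x)$ and
$\sigma(x)$. It is all of $\EE^d$, or a hyperplane that misses both points. In
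either case the vectors from $\rho(x)$ to $H$ span $\EE^d$, as do those from
$\sigma(x)$. So we can supply the missing edges by joining $x$ to new posts at
general points of $H$.

First add the vertices of $\Gamma_0$ in this way, using only posts as
neighbors. Then let $uw$ be an edge of $\Gamma_0$. Its edge vectors in $\rho_0$
and $\sigma_0$ have the same length and the same last $d-a$ coordinates. Some
orthogonal map $S$, acting only on $\EE^a$, therefore takes the first to the
second. Choose a vector $n$ of length $\delta$ that is not parallel to
$\rho_0(w)-\rho_0(u)$, and put
\[
\rho(x)=\rho_0(u)+n,\qquad\sigma(x)=\sigma_0(u)+Sn .
\]
The two triangles $u,x,w$ are congruent and non-degenerate, and
$\rho(x)-\sigma(x)\in\EE^a$. Join $x$ to $u$, to $w$ and to $d-2$ posts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
There is a $\delta>0$ with the following property: no framework of $\Gamma_0$
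in $\EE^{d+a-1}$ whose edge lengths are within $3\delta$ of those of $\rho_0$
has $\phi=2$. Otherwise, since $\Gamma_0$ is connected, a sequence of
counterexamples with $\delta\to0$ would have a subsequence that converges after
translation. The limit would contradict Lemma~\ref{lem:flaps}.

Apply Lemma~\ref{lem:enlarge} with this $\delta$. The differential of $\ell$ is
onto $\RR^e$ at $\rho$ and at $\sigma$. So every $\rho'$ close to $\rho$ is
infinitesimally rigid and has an equivalent framework $\sigma'$ in $\EE^d$
close to $\sigma$. We show that these pairs have the required properties.

Take any framework equivalent to $\rho'$, in any dimension. By the triangle
inequality for the paths $u,x,w$, the distance between the ends of each edge of
$\Gamma_0$ is within $3\delta$ of its length in $\rho_0$. So $\phi$ never takes
the value $2$ along a flex of $\rho'$ in $\EE^{d+a-1}$. But $\phi$ is close to
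$0$ at $\rho'$ and close to $4$ at $\sigma'$. Hence $\rho'$ cannot be flexed to
$\sigma'$ in $\EE^{d+a-1}$.

For the upper bound, put $\psi=(\rho+\sigma)/2$ and $\pi=(\rho-\sigma)/2$, so
that $\langle\psi,\pi\rangle=0$. As in~\cite{BezC}, the path
\[
\rho_t=(\psi+\pi\cos t,\ \pi\sin t),\qquad 0^\circ\le t\le180^\circ,
\]
runs from $\rho$ to $\sigma$ in $\EE^d\times\EE^a$, and has constant squared
edge lengths $\ell(\psi)+\ell(\pi)$.

The differential of $\ell$ is onto $\RR^e$ at every point of this path. We know
this at the ends. At an interior point, suppose that $\omega\in\RR^e$ is
orthogonal to $\langle\rho_t,\chi\rangle$ for all $\chi$. Since $\sin t\ne0$,
the last $a$ coordinates show that $\omega$ is orthogonal to
$\langle\pi,\chi\rangle$ for all $\chi:\Verts\to\EE^d$. The first $d$
coordinates then show the same for $\psi$, and hence for $\rho=\psi+\pi$. So
$\omega=0$.

We can therefore cover the path by open sets $U_1,\dots,U_n$, in each of which
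$\ell$ is, in suitable coordinates, the projection of a product of two balls
onto one factor. We choose them so that $\rho\in U_1$, $\sigma\in U_n$, and
consecutive sets share a point of the path. For $y$ close enough to
$\ell(\rho)$, the fiber $\ell^{-1}(y)$ meets each $U_i$ in a connected
manifold, and it meets each $U_i\cap U_{i+1}$. Taking $y=\ell(\rho')$ gives a
flex from $\rho'$ to $\sigma'$ in $\EE^{d+a}$.
\end{proof}

\end{document}
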